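\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}

\title{Separating systems beyond the probabilistic bound:\\ a fixed-point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randriambololona proved that binary $(2,1)$-separating codes can have rate $\frac3{50}\log_211$, which exceeds the probabilistic bound. The core of his proof is an inductive search for a suitable divisor on an algebraic curve. We replace the search, and the geometry needed to justify it, by a formula. The formula works because the statement ``a polynomial of degree less than $q$ that vanishes on $\F_q$ is zero'' lifts through Galois $p$-extensions, by counting fixed points modulo $p$. The same proof gives his conjectured bound for $s$-frameproof codes, for every $s$ and every square $q$.
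\end{abstract}

\section{Introduction}

A code is \emph{$(2,1)$-separating} if for any three distinct codewords $a,b,c$ there is a coordinate $i$ with $b_i\notin\{a_i,c_i\}$. Equivalently, no three distinct codewords satisfy the triangle inequality for the Hamming distance with equality. Let $M(n)$ be the largest size of such a code in $\{0,1\}^n$, and let $\rho=\limsup_n \frac1n\log_2M(n)$. The probabilistic method gives $\rho\ge 1-\frac12\log_23=0.207518\ldots$ (see \cite{K}). We give a new proof of the main theorem of \cite{R}.

\begin{theorem}[Randriambololona]\label{main}
$\rho\ge\frac3{50}\log_211=0.207565\ldots$, and explicit codes attain this bound.
\end{theorem}

\paragraph{Previous work.}
Call a linear code \emph{$s$-wise intersecting} if any $s$ nonzero codewords, not necessarily distinct, are simultaneously nonzero in some coordinate. These are the linear $s$-frameproof codes. Let $R_q(s)$ be their largest asymptotic rate over $\F_q$. Let $A(q)$ be Ihara's constant, the upper limit of (number of rational points)/(genus) for curves over $\F_q$ of growing genus. It equals $\sqrt q-1$ when $q$ is a square.

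Concatenation with the Nordstrom--Robinson code, as in Cohen and Schaathun \cite{CS}, reduces Theorem~\ref{main} to the bound $R_{121}(2)\ge\frac9{20}$. Xing \cite{X} proved, for $2\le s\le A(q)$, that
\[
R_q(s)\ge \frac1s-\frac1{A(q)}+\frac{1-2\log_qs}{sA(q)},
\]
which is not enough. The logarithmic term comes from torsion in the class group. It was reduced in some cases in \cite{R10,CCX}. Randriambololona conjectured (\cite{R10}, and the final remark of \cite{R}) that it can be removed, perhaps under conditions on $q$:
\begin{equation}\label{conj}
R_q(s)\ge \frac1s-\frac1{A(q)}+\frac1{sA(q)}.
\end{equation}
He proved this for $s=2$ when $A(q)>4$ or $q=25$ \cite[Theorem~2]{R}, and deduced Theorem~\ref{main}. Combined with the later bound $A(128)\ge\frac{105}{11}$ of \cite{BBGS}, his argument also gives $\rho\ge\frac{47}{225}=0.2088\ldots$\,.

That proof starts from optimal curves and builds a divisor one point at a time, in about $g/2$ steps on a curve of genus $g$. Two lemmas bound the number of points that must be avoided at each step. The main one uses Riemann--Roch duality, a separability argument, and a four-case analysis of the zeros of a differential. The method was refined in \cite{R11}, which also explains why it does not extend to $s\ge3$. I know of no proof of Theorem~\ref{main} by another method.

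\paragraph{What is new.}
We prove the following directly.

\begin{theorem}\label{codes}
Let $q=\ell^2$ with $\ell$ a prime power, and let $2\le s<\ell$. For every $m\ge0$ there is an explicit $s$-wise intersecting code over $\F_q$ of length $(q-\ell)\ell^m$ and dimension at least $(q/s-\ell)\ell^m$.
\end{theorem}

The rate is at least $\frac{\ell-s}{s(\ell-1)}$, which is exactly the right side of \eqref{conj}. That side is at most $0$ for $s\ge\ell$, so \eqref{conj} holds for all $s\ge2$ and all square $q$. To my knowledge this is new. The case $\ell=11$, $s=2$ gives Theorem~\ref{main}.

The divisor is given by a formula. The inductive construction and its two lemmas are replaced by Lemma~\ref{key}, a count of fixed points. The dimension comes from Riemann's inequality and the Hurwitz formula. As in \cite{R}, the outside inputs are a family of optimal curves and the Nordstrom--Robinson code.

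The whole proof is in Section~\ref{proof}. There are two supplements. Appendix~\ref{tower} reproves the classical facts we quote about the curves, so that only textbook results need to be taken on trust. Appendix~\ref{nonsquare} is not needed for Theorems~\ref{main} and~\ref{codes}. It shortens the argument of \cite{R} for nonsquare $q$, so that Theorem~2 of \cite{R} is also recovered in full.

We use the language of function fields \cite{St}. The characteristic is $p$, the normalized valuation at a place $P$ is $v_P$, and $\cL(D)$ is the Riemann--Roch space of a divisor $D$.

\section{The proof}\label{proof}

\subsection{A vanishing lemma}

\begin{lemma}\label{key}
Let $\F_q(x)=F_0\subset F_1\subset\dots\subset F_m$, where each $F_i/F_{i-1}$ is Galois of degree a power of $p$. Suppose that $f\in F_m$ satisfies:
\begin{itemize}
\item[(i)] $f$ is regular wherever $x$ is regular;
\item[(ii)] $v_P(f)>v_P(x^q)$ at every pole $P$ of $x$;
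\item[(iii)] $f$ vanishes at every zero of $x^q-x$.
\end{itemize}
Then $f=0$.
\end{lemma}

\begin{proof}
Let $U_i$ be the set of $f\in F_i$ satisfying (i)--(iii). It is a subspace of a Riemann--Roch space, so $|U_i|$ is a power of $p$. An element of $U_0$ is a polynomial of degree less than $q$ with $q$ roots, so $|U_0|=1$.

The $p$-group $\mathrm{Gal}(F_i/F_{i-1})$ fixes $x$, so it acts on $U_i$. Its set of fixed points is $U_i\cap F_{i-1}$. This equals $U_{i-1}$, because extending a place only multiplies its valuation by a positive constant. Every other orbit has size divisible by $p$, so $|U_i|\equiv|U_{i-1}|\pmod p$. Hence $|U_m|\equiv1\pmod p$, and therefore $|U_m|=1$.
\end{proof}

\subsection{The curves}

Let $q=\ell^2$, and let $\Omega=\{a\in\F_q:a^\ell+a=0\}$. This is the kernel of the trace to $\F_\ell$, so $|\Omega|=\ell$. The Garcia--Stichtenoth tower is
\[
F_m=\F_q(x_0,\dots,x_m),\qquad x_0=x,\qquad
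x_{i+1}^\ell+x_{i+1}=\frac{x_i^\ell}{x_i^{\ell-1}+1}.
\]
We identify $\F_q\cup\{\infty\}$ with the rational places of $F_0=\F_q(x)$. For a place $P$ of $F_m$, let $e_P$ be its ramification index over $F_0$. We need only the standard facts by which the tower is shown to be optimal.

\begin{proposition}[Garcia--Stichtenoth \cite{GS96,GS05}]\label{GS}
The full constant field of $F_m$ is $\F_q$, and:
\begin{itemize}
\item[(T1)] each $F_{i+1}/F_i$ is Galois of degree $\ell$;
\item[(T2)] each $a\in\F_q\setminus\Omega$ splits completely in $F_m$;
\item[(T3)] $F_m/F_0$ is unramified outside $\Omega\cup\{\infty\}$, and the different exponent at each place $P$ is $2(e_P-1)$.
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem~\ref{codes}}

Let $g$ be the genus of $F_m$, and let $d=\ell^m=[F_m:F_0]$. By (T2), the places of $F_m$ above $\F_q\setminus\Omega$ are $n=(q-\ell)d$ rational places $P_1,\dots,P_n$. Let $Z$ be the sum of the places above $\Omega\cup\{\infty\}$, each taken once. Put
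\[
D=\sum_{P\mid\infty}\Big\lceil\frac{q\,e_P}{s}\Big\rceil P\;-\;Z,
\qquad
C=\{(f(P_1),\dots,f(P_n)):f\in\cL(D)\}.
\]
Thus $\cL(D)$ consists of the functions that are regular wherever $x$ is, vanish at all places above $\Omega$, and satisfy $v_P(f)>-qe_P/s=\frac1s v_P(x^q)$ at each pole $P$ of $x$.

\medskip\noindent\emph{Intersection.}
Let $f_1,\dots,f_s\in\cL(D)$ be nonzero. Their product is nonzero, satisfies (i) and (ii), and vanishes at all places above $\Omega$. By (T1) and Lemma~\ref{key}, it cannot also vanish at all of $P_1,\dots,P_n$. So $C$ is $s$-wise intersecting. Taking $f_1=\dots=f_s$ shows that evaluation is injective on $\cL(D)$.

\medskip\noindent\emph{Dimension.}
Above each of the $\ell+1$ points of $\Omega\cup\{\infty\}$ we have $\sum e_P\deg P=d$. So (T3) and the Hurwitz formula give
\[
g-1=-d+\sum_{P\in Z}(e_P-1)\deg P=\ell d-\deg Z.
\]
Also $\deg D\ge qd/s-\deg Z$. By Riemann's inequality,
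\[
\dim C=\dim\cL(D)\ge\deg D-(g-1)\ge (q/s-\ell)\,d.
\]
This proves Theorem~\ref{codes}.\qed

\subsection{Proof of Theorem~\ref{main}}

This step is the concatenation used in \cite{CS,R}. The Nordstrom--Robinson code consists of $256$ binary words of length $16$, with pairwise distances in $\{6,8,10,16\}$ \cite[Ch.~2, \S8]{MS}. Take $121$ words with the same last bit, and delete that bit. This gives a map $\phi:\F_{121}\to\{0,1\}^{15}$ under which distinct elements have images at distance $6$, $8$ or $10$.

If $\beta\notin\{\alpha,\gamma\}$, then in some coordinate $\phi(\beta)$ differs from both $\phi(\alpha)$ and $\phi(\gamma)$. Otherwise the two sets of differing coordinates would be disjoint, and $\phi(\alpha)$ and $\phi(\gamma)$ would be at distance at least $12$.

Take $C$ from Theorem~\ref{codes} with $\ell=11$ and $s=2$. Its length is $n=110\cdot11^m$ and its dimension is at least $\frac{99}2\cdot11^m=\frac9{20}n$. For distinct $a,b,c\in C$, the words $a-b$ and $c-b$ are both nonzero in some coordinate $i$, so $b_i\notin\{a_i,c_i\}$. Applying $\phi$ to every coordinate therefore gives a binary $(2,1)$-separating code of length $15n$ with at least $121^{9n/20}$ words. Letting $m\to\infty$, we get
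\[
\rho\ge\frac9{20}\cdot\frac{\log_2121}{15}=\frac3{50}\log_211.
\]
This proves Theorem~\ref{main}.\qed

\begin{remark}
In this tower, conditions (i)--(iii) define the Riemann--Roch space of a divisor of degree $qd-n-\deg Z=g-1$. Counting zeros and poles proves vanishing only in negative degree. Lemma~\ref{key} proves it in the largest degree that Riemann's inequality allows, and this is the source of the gain.

Deducing intersection from a vanishing statement for products is Xing's idea \cite{X}. The fixed-point principle for $p$-groups is classical, and is familiar in the study of $p$-covers of curves. Related Riemann--Roch spaces in this tower were determined by Pellikaan, Stichtenoth and Torres \cite{PST} in their computation of its Weierstrass semigroups. We do not use their results.
\end{remark}

\appendix

\section{Proof of Proposition~\ref{GS}}\label{tower}

The results here are due to Garcia and Stichtenoth. The treatment of ramification follows the compositum idea of \cite{GS05}.

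Put $\wp(T)=T^\ell+T$. This is an additive polynomial whose set of roots is $\Omega$. Let $E\supset\F_q$ be a function field, and let $\wp(y)=u\in E$. The roots of $\wp(T)-u$ are the elements of $y+\Omega$, so $E(y)/E$ is Galois of degree at most $\ell$. Let $Q$ be a place of $E(y)$ above a place $P$ of $E$.
\begin{itemize}
\item[(a)] \emph{If $v_P(u)\ge0$, then $Q|P$ is unramified.} Indeed, $y$ is integral at $P$, and the derivative of its minimal polynomial at $y$ is a product of nonzero constants. So the different exponent is $0$ \cite[Theorem~3.5.10]{St}.
\item[(b)] \emph{If $v_P(u)=-1$, then $e(Q|P)=\ell$, $v_Q(y)=-1$, and the different exponent is $2(\ell-1)$.} The first two claims follow from $\ell\, v_Q(y)=-e(Q|P)\ge-\ell$. So $Q|P$ is totally ramified with uniformizer $1/y$. By \cite[Proposition~3.5.12]{St}, the different exponent is $\sum_{a\in\Omega\setminus\{0\}}v_Q\big(\frac1y-\frac1{y+a}\big)=2(\ell-1)$.
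\end{itemize}
The equation of the tower can be written in either of the forms
\begin{equation}\label{forms}
\wp(x_{i+1})=\frac{x_i^{\ell+1}}{\wp(x_i)},\qquad
\wp(1/x_i)=\frac1{\wp(x_{i+1})}.
\end{equation}

\paragraph{(T1).}
A simple pole of $x_i$ in $F_i$ is a simple pole of $x_i^{\ell+1}/\wp(x_i)$. By (b), $[F_{i+1}:F_i]=\ell$ and $x_{i+1}$ has a simple pole in $F_{i+1}$. Now use induction, starting from the pole of $x_0$.

\paragraph{(T2).}
Suppose that $x_i$ takes a value $a\in\F_q\setminus\Omega$ at a place of $F_i$ with residue field $\F_q$. Then $b=a^{\ell+1}/\wp(a)$ is a norm divided by a trace, so it lies in $\F_\ell^*$. Hence $\wp(T)=b$ has $\ell$ distinct roots, all in $\F_q\setminus\Omega$. By Kummer's theorem \cite[Theorem~3.3.7]{St}, the place splits completely in $F_{i+1}$, and $x_{i+1}$ takes these roots as its values. Induction gives (T2). In particular $F_m$ has a place with residue field $\F_q$, so its full constant field is $\F_q$.

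\paragraph{(T3).}
If $\wp(x_i)$ is a unit at a place, then so is $x_i$, and by \eqref{forms} so is $\wp(x_{i+1})$. By (a), the tower is therefore unramified wherever $\wp(x_0)$ is a unit, that is, outside $\Omega\cup\{\infty\}$.

Call an extension $E'/E$ \emph{mild} if for each place $P$ of $E$ we can write $E'=E(y)$ with $\wp(y)\in E$ and $v_P(\wp(y))\ge-1$. By (a) and (b), all different exponents of a mild extension equal $2(e-1)$. The latter property passes to towers by transitivity of the different, since $e'\cdot2(e-1)+2(e'-1)=2(ee'-1)$. So it suffices to show that each $F_{i+1}/F_i$ is mild.

\medskip\noindent\emph{Claim: if $E'/E$ and $E''/E$ are mild, then so is $E'E''/E'$.}
Let $Q$ be a place of $E'$ above $P$. Choose generators $y$ of $E'$ and $z$ of $E''$ for $P$ as in the definition, and put $u=\wp(y)$ and $w=\wp(z)$. If $v_P(u)\ge0$, then $Q|P$ is unramified and $z$ is a suitable generator at $Q$. Otherwise $v_P(u)=v_Q(y)=-1$. The residue field at $P$ is finite, so there is $c\in E$, regular at $P$, with $c^\ell\equiv w/u \pmod P$. Then $w-c^\ell u$ is regular at $P$, and
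\[
\wp(z-cy)=(w-c^\ell u)+(c^\ell-c)\,y
\]
has at most a simple pole at $Q$. So $z-cy$ is a suitable generator, and the claim follows.

\medskip
Put $E_{i,j}=\F_q(x_i,\dots,x_j)$. We show by induction on $j-i\ge1$ that $E_{i,j}$ is mild over both $E_{i,j-1}$ and $E_{i+1,j}$. For $j=i+1$ this holds because the right sides in \eqref{forms} have only simple poles, in $\F_q(x_i)$ and $\F_q(x_{i+1})$ respectively. For $j>i+1$, apply the claim, in both orders, to the extensions $E_{i,j-1}$ and $E_{i+1,j}$ of $E_{i+1,j-1}$. Taking $i=0$ completes the proof.\qed

\section{Fields of nonsquare order}\label{nonsquare}

Theorem~\ref{codes} contains Theorem~2 of \cite{R} for square $q$, including $q=25$. The remaining case is \eqref{conj} for $s=2$ and nonsquare $q$ with $A(q)>4$. It follows by applying the next proposition to function fields with $g\to\infty$ and $n/g\to A(q)$. The idea of the proof is Randriambololona's \cite{R,R11}. An extremal choice and a homogeneous Wronskian remove his auxiliary lemma and his case analysis.

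\begin{proposition}
If a function field over $\F_q$ has genus $g$ and $n>4g+1$ rational places, then there is a $2$-wise intersecting code over $\F_q$ of length $n$ and dimension at least $(n-g)/2$.
\end{proposition}

\begin{proof}
Let $G$ be the sum of the rational places. Choose $D$ of largest degree such that $H=2D-G$ has $\cL(H)=0$. This is possible because the condition holds when $\deg H<0$ and fails when $\deg H\ge g$. By weak approximation, we may move $D$ in its class so that its support avoids $G$. A product of two nonzero elements of $\cL(D)$ cannot vanish on all of $G$, since it would lie in $\cL(H)$. So evaluation on $G$ embeds $\cL(D)$ as a $2$-wise intersecting code, of dimension at least $(n+\deg H)/2+1-g$. It remains to show that $\deg H\ge g-2$.

Suppose not. Let $K$ be a canonical divisor and put $B=K-H$, so that $\deg B\ge g+1$. For each rational place $P$, maximality gives $\cL(H+2P)\ne0$. By Riemann--Roch,
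\begin{equation}\label{codim}
\dim\cL(B-2P)\ge\dim\cL(B)-1.
\end{equation}
Fix a rational place $P_0$, and choose $j\ge0$ so that $E=B-jP_0$ has degree $g+1$. Then $\dim\cL(E)\ge2$. Choose linearly independent $u,w\in\cL(E)$ with $u/w$ of least degree. If $u/w=h^p$, then $(wh)^p=uw^{p-1}\in\cL(pE)$, so $wh\in\cL(E)$ and the pair $wh,w$ contradicts minimality. Thus $u/w$ is not a $p$-th power, and
\[
\omega=w\,du-u\,dw=w^2\,d(u/w)\ne0.
\]

Let $P$ be any place, $t$ a uniformizer at $P$, and $k$ the coefficient of $P$ in $E$. Then $u_1=t^ku$ and $w_1=t^kw$ are regular at $P$, and hence so is $t^{2k}\omega=w_1\,du_1-u_1\,dw_1$. So $\operatorname{div}\omega+2E$ is effective.

Now let $P\neq P_0$ be rational. By \eqref{codim}, the span of $u,w$ contains a nonzero element of $\cL(B-2P)$. A change of basis only multiplies $\omega$ by a nonzero constant, so we may assume that $v_P(u_1)\ge2$. Then $t^{2k}\omega$ vanishes at $P$. Therefore
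\[
n-1\le\deg(\operatorname{div}\omega+2E)=(2g-2)+2(g+1)=4g,
\]
a contradiction.
\end{proof}

\end{document}
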